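# Simplicial type cones: a characterization of products of simplices, and extensions to non-simple polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Doolittle, Goeckner, Ross and Ying proved that every realization of a product of simplices has a simplicial type cone. They asked whether any other simple polytope has this property. We show that none does. In fact, a simple polytope is a product of simplices as soon as the type cones of its projective images all have the same number of facets. We also extend their theorem to two classes of non-simple polytopes. The first consists of combinatorial products whose factors have type cones of dimension at most two. The second consists of polytopes that have the graph of a product of simplices and whose induced 4-cycles are planar. Neither the bound two nor planarity can be dropped.

## 1. Introduction

A *weak Minkowski summand* of a polytope $P$ is a Minkowski summand of a dilate of $P$. Modulo translations, these form a pointed polyhedral cone, the *type cone* $\mathrm{TC}(P)$. A *realization* of $P$ is a polytope combinatorially equivalent to $P$. All factors in products below have positive dimension.

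### Known results

Castillo, Doolittle, Goeckner, Ross and Ying [2] proved that every realization of a product of $n$ simplices has a simplicial type cone of dimension $n$. They asked whether these are the only simple polytopes all of whose realizations have simplicial type cones. To our knowledge this question has remained open. The closest other results are the following.

* For a simple rational polytope, the facets of the type cone are indexed by some of the minimal non-faces of the dual complex. This goes back to Reid and Batyrev, and a complete proof was given by Cox and von Renesse [3].
* Padrol and Poullot [7] proved that the type cone of a geometric Cartesian product is the product of the type cones. They also proved that the type cone is simplicial if all 2-faces are triangles or parallelograms. Neither hypothesis is preserved by a change of realization.
* Curtis, O'Brien, Padrol and Poullot [4] studied realizations of zonotopes whose 2-faces are quadrilaterals. They bounded the dimension of the type cone by the number of generators, and showed that simpliciality can fail.

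### New results

Let $P=\{x\in\mathbb R^d:\langle u_i,x\rangle\le 1,\ i\in[m]\}$ be an irredundant description, so that $P^\circ=\operatorname{conv}\{u_i\}$. For $c\in\operatorname{int}P^\circ$ put
$$P_c=\{x:\langle u_i-c,x\rangle\le 1,\ i\in[m]\}.$$
This is the image of $P$ under the projective map $x\mapsto x/(1-\langle c,x\rangle)$.

**Theorem A.** *For a simple polytope $P$ the following are equivalent.*

* (a) *$P$ is combinatorially a product of simplices.*
* (b) *Every realization of $P$ has a simplicial type cone.*
* (c) *$\mathrm{TC}(P_c)$ is simplicial for all $c=su_i$ with $i\in[m]$ and $0\le s<1$.*
* (d) *The number of facets of $\mathrm{TC}(P_c)$ is the same for all $c\in\operatorname{int}P^\circ$.*

The implication (a)⇒(b) is the theorem of [2], and (b)⇒(a) answers the question of [2]. By (c), any realization of any other simple polytope acquires a non-simplicial type cone at some moment while a suitable facet is moved projectively towards infinity.

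The next two theorems do not assume simplicity, and each contains the theorem of [2]. In a realization of $P_1\times\dots\times P_n$, a *$j$-fiber* is a face corresponding to the product of $P_j$ with one vertex of every other factor.

**Theorem B.** *Let $P$ be any realization of $P_1\times\dots\times P_n$. The type cones of all $j$-fibers of $P$ have the same dimension $\rho_j$, and $\dim \mathrm{TC}(P)=\rho_1+\dots+\rho_n$. If $\rho_j\le2$ for all $j$, then $\mathrm{TC}(P)$ is simplicial.*

For example, $\rho_j=1$ whenever all 2-faces of $P_j$ are triangles. So every realization of a product of simplicial polytopes of dimension at least 3 has a simplicial type cone. The bound 2 is best possible, since the type cone of the regular pentagon has dimension 3 and five facets.

**Theorem C.** *Let $P$ be a polytope, of any dimension, whose graph is that of a product of $n$ simplices.*

1. *$\dim\mathrm{TC}(P)\le n$, with equality if and only if every induced 4-cycle of the graph lies in a plane.*
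2. *If every induced 4-cycle lies in a plane, then $\mathrm{TC}(P)$ is simplicial.*
3. *Planarity cannot be omitted: some polytope with the graph of a cube has a non-simplicial type cone.*

In particular, the theorem of [2] holds for every polytope with the **2-skeleton** of a product of simplices. Joswig and Ziegler [5] constructed, for every $n\ge6$, a 6-polytope with the 2-skeleton of the $n$-cube. All its realizations therefore have simplicial type cones of dimension $n$. So Theorem A fails without simplicity, even for type cones of arbitrarily large dimension.

## 2. Preliminaries

We use two standard descriptions of the type cone, due to Shephard, Meyer and McMullen. See [6] and [2, §§3–5].

**Facet description.** Let $P=\{x\in\mathbb R^d:Ux\le h^0\}$ be an irredundant description of a $d$-polytope, with rows $u_1,\dots,u_m$. Let $I(v)\subseteq[m]$ be the set of facets containing the vertex $v$. Let $V=V(P)$ be the space of $h\in\mathbb R^m$ such that, for every vertex $v$, the system
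$$\langle u_i,x\rangle=h_i\qquad(i\in I(v))$$
has a solution. This solution $x_v(h)$ is unique. Put
$$D(P)=\{h\in V: Ux_v(h)\le h\text{ for all }v\},$$
and let $\pi:V\to V/U\mathbb R^d$ be the quotient map. Then $\mathrm{TC}(P)=\pi(D(P))$. Since $h^0$ is interior to $D(P)$ in $V$, we have $\dim\mathrm{TC}(P)=\dim V-d$.

Define
$$E=V\cap\mathbb R^m_{\ge0},\qquad V_v=\{h\in V:h_i=0\text{ for }i\in I(v)\},\qquad E_v=E\cap V_v.$$
The class $\pi(h)$ has the unique representative $h-Ux_v(h)$ in $V_v$. Hence $\pi$ is an isomorphism on $V_v$, and
$$\mathrm{TC}(P)=\bigcap_v\pi(E_v).\tag{1}$$

**Edge description.** For a subgraph $H$ of the graph of $P$, let $W(H)$ be the space of real weights $\lambda$ on its edges such that $\sum\lambda_e\,e=0$ around every cycle of $H$. Here $e$ denotes the edge vector, oriented along the cycle. Write $W(P)$ when $H$ is the whole graph. Then $\mathrm{TC}(P)\cong\{\lambda\in W(P):\lambda\ge0\}$, and the all-ones vector is an interior point.

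The first lemma is a version for cones of the rainbow theorem of [2]. We give a short proof.

**Lemma 1.** *Let $A_1,\dots,A_r$ be finite nonempty subsets of an $r$-dimensional real vector space. Suppose that every $(a_1,\dots,a_r)\in A_1\times\dots\times A_r$ is a basis, and that the intersection $T$ of the cones generated by these bases has nonempty interior. Then $T$ is simplicial.*

*Proof.* Each facet of $T$ is defined by the $j$-th coordinate functional $f$ of one of the bases $(a_i)$. Say that the facet has type $j$.

We claim that $f\le0$ on $A_i$ for $i\ne j$. If $f(a)>0$ with $a\in A_i$, replace $a_i$ by $a$. The new cone meets $\ker f$ in dimension $r-2$, so it cannot contain the facet. This proves the claim.

Let $f,f'$ define facets of type $j$, with bases $(a_i)$ and $(a_i')$. Replacing $a_j'$ by $a_j$ preserves the kernel of $f'$ and its positivity on $\operatorname{int}T$. So we may assume $a_j'=a_j$. Checking on generators gives $f'\le f$ on $\operatorname{cone}(a_i)$ and $f\le f'$ on $\operatorname{cone}(a_i')$. Thus $f=f'$ on $T$, and hence everywhere. The pointed $r$-dimensional cone $T$ therefore has at most $r$ facets. ∎

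**Lemma 2.** *Let finitely many points $p_e(c)$ depend continuously on $c$, and let $Q_c$ be their convex hull. Let $p$ be a vertex of $Q_{c_0}$. For every $c$ near $c_0$ there is an $e$ such that $p_e(c_0)=p$ and $p_e(c)$ is a vertex of $Q_c$. In particular, $Q_c$ has at least as many vertices as $Q_{c_0}$.*

*Proof.* Take a linear functional maximized on $Q_{c_0}$ only at $p$. For $c$ near $c_0$, every $p_e(c)$ that maximizes it on $Q_c$ satisfies $p_e(c_0)=p$. One of these maximizers is a vertex. ∎

## 3. Proof of Theorem A

Let $P$ be simple. Let $K$ be the simplicial complex on $[m]$ whose maximal faces are the sets $I(v)$. It is the boundary complex of $P^\circ$. Write $\operatorname{supp}^{\pm}w=\{i:\pm w_i>0\}$.

Fix $c\in\operatorname{int}P^\circ$. Call $w\in\mathbb R^m$ a *relation* if $\sum w_i(u_i-c)=0$. We have $V(P_c)=\mathbb R^m$, and the cone $D_c=D(P_c)$ is defined by the inequalities
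$$h_j-\langle u_j-c,x_v(h)\rangle\ge0\qquad(\sigma=I(v),\ j\notin\sigma).$$
The coefficient vector of this inequality is a relation supported on $\sigma\cup\{j\}$, with negative support in $\sigma$. Its coordinate sum is positive, because the inequality is strict at $h=(1,\dots,1)$. Let $w^{\sigma,j}(c)$ be this vector, scaled to have sum 1.

Then $w^{\sigma,j}(c)$ is the vector of barycentric coordinates of $c$ with respect to the affinely independent points $u_i$, $i\in\sigma\cup\{j\}$. In particular, it is an affine function of $c$.

Let $Q_c$ be the convex hull of all $w^{\sigma,j}(c)$. The dual cone $D_c^*$ is the cone over $Q_c$, so the facets of $\mathrm{TC}(P_c)$ correspond to the vertices of $Q_c$. There are at least $m-d$ of them, with equality exactly when $\mathrm{TC}(P_c)$ is simplicial.

We will use the following fact:
$$\text{every relation }w\text{ with }\operatorname{supp}^-w\in K\text{ lies in }D_c^*.\tag{2}$$
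Indeed, choose $v$ with $\operatorname{supp}^-w\subseteq I(v)$. Any $h\in D_c$ can be replaced by its representative in $E_v$ without changing $\langle w,h\rangle$, and then $\langle w,h\rangle\ge0$ term by term.

The next lemma and its proof follow [3, §2], where the argument is credited to Kresch. We include it because our polytopes need not be rational.

**Lemma 3.** *Let $w$ be a vertex of $Q_c$ and let $Z=\operatorname{supp}^+w$.*

1. *Every nonzero $w'\in D_c^*$ with $\operatorname{supp}^+w'\subseteq Z$ is a positive multiple of $w$.*
2. *$Z$ is a minimal non-face of $K$.*

*Proof.* For small $\varepsilon>0$ we have $\operatorname{supp}^-(w-\varepsilon w')\subseteq\operatorname{supp}^-w\in K$. By (2), $w-\varepsilon w'\in D_c^*$. Since $w$ spans an extreme ray, part 1 follows.

If $Z\in K$, then $-w\in D_c^*$ by (2), which is impossible because its coordinate sum is $-1$. Now let $Z'\subseteq Z$ be a non-face. The normal fan of $P_c$ is complete, so
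$$\sum_{i\in Z'}(u_i-c)=\sum_i\gamma_i(u_i-c)$$
for some $\gamma\ge0$ with support in $K$. The relation $w'=\mathbf 1_{Z'}-\gamma$ is nonzero, lies in $D_c^*$ by (2), and has positive support in $Z'$. Part 1 gives $Z=\operatorname{supp}^+w'\subseteq Z'$. ∎

Let $\mathcal Z(c)$ be the set of positive supports of the vertices of $Q_c$. By Lemma 3, it consists of minimal non-faces, and $|\mathcal Z(c)|$ is the number of facets of $\mathrm{TC}(P_c)$. We now let $c$ vary.

**Lemma 4.** *If $|\mathcal Z(c)|$ is constant on a connected subset of $\operatorname{int}P^\circ$, then $\mathcal Z(c)$ is constant there.*

*Proof.* Let $Z\in\mathcal Z(c_0)$. By Lemma 2, for $c$ near $c_0$ some vertex of $Q_c$ has positive support containing $Z$. Both sets are minimal non-faces, so they are equal. Hence $\mathcal Z(c_0)\subseteq\mathcal Z(c)$ near $c_0$. Equality of cardinalities makes $\mathcal Z$ locally constant on the subset. ∎

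**Lemma 5.** *If $Z\in\mathcal Z(c)$ for all $c\in\operatorname{int}P^\circ$, then $|Z\setminus\sigma|=1$ for every maximal face $\sigma$ of $K$.*

*Proof.* Let $p$ and $q$ be the barycenters of $\{u_i:i\in Z\}$ and $\{u_i:i\in\sigma\}$. Since $Z$ is a non-face, $p\in\operatorname{int}P^\circ$. For small $\varepsilon>0$ put
$$c=(1+\varepsilon)p-\varepsilon q\in\operatorname{int}P^\circ,\qquad w'=\frac{1+\varepsilon}{|Z|}\mathbf 1_Z-\frac{\varepsilon}{d}\mathbf 1_\sigma .$$
Then $w'$ is a relation at $c$ with coordinate sum 1, positive support $Z$, and negative support $\sigma\setminus Z$. By (2) and Lemma 3, it equals the vertex of $Q_c$ with positive support $Z$. Every vertex of $Q_c$ has at most $d+1$ nonzero entries, so $|Z\cup\sigma|\le d+1$. Finally, $Z\not\subseteq\sigma$. ∎

**Lemma 6.** *If $K$ has $m-d$ pairwise disjoint non-faces $Z_1,\dots,Z_{m-d}$, then $P$ is combinatorially a product of simplices.*

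*Proof.* The complement of a maximal face $\sigma$ has $m-d$ elements and meets every $Z_j$. So it is a transversal: it consists of one element of each $Z_j$. Every $i\in[m]$ is missed by some maximal face, so the $Z_j$ partition $[m]$.

For $z\in Z_j\cap\sigma$, there is a second maximal face containing $\sigma\setminus\{z\}$. Its complement is again a transversal, so it arises from the complement of $\sigma$ by replacing the element of $Z_j$ by $z$. Repeating this step, we see that every transversal occurs. These are the vertex–facet incidences of $\prod_j\Delta_{|Z_j|-1}$. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is [2], and also follows from Theorem B. Condition (b) implies (c) and (d), since all the cones have dimension $m-d$.

(d)⇒(a). By Lemma 4, $\mathcal Z=\mathcal Z(c)$ is independent of $c$. It has at least $m-d$ members, so by Lemma 6 it suffices to show that they are pairwise disjoint.

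Suppose $i\in Z\cap Z'$ for distinct $Z,Z'\in\mathcal Z$. Choose a maximal face $\sigma\supseteq Z\setminus\{i\}$. Then $i\notin\sigma$, so $Z'\setminus\sigma=\{i\}$ by Lemma 5. Choose $z\in Z\setminus Z'$, and let $\sigma'\neq\sigma$ be the other maximal face containing $\sigma\setminus\{z\}$. By Lemma 5, $Z\setminus\sigma'=\{z\}$, so $i\in\sigma'$. Then $Z'\subseteq\sigma'$, a contradiction.

(c)⇒(a). The union of the $m$ segments in (c) is connected. By Lemma 4, $\mathcal Z(c)$ is a fixed set $\mathcal Z$ of $m-d$ non-faces on this union.

Fix $i$ and let $c=su_i$. The $i$-th entry of $w^{\sigma,j}(c)$ is zero if $i\notin\sigma\cup\{j\}$, and otherwise tends to 1 as $s\to1$. So for $s$ near 1 the unit vector $\mathbf e_i$ lies in $D_c$.

Take a vertex $v$ with $i\notin I(v)$. Then $\pi(\mathbf e_i)$ spans an extreme ray of $\pi(E_v)$, and hence of the smaller cone $\mathrm{TC}(P_c)$. An extreme ray of a simplicial cone lies on all facets but one. So exactly one vertex $w$ of $Q_c$ has $w_i>0$. Thus every $i$ lies in exactly one member of $\mathcal Z$, and Lemma 6 applies. ∎

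**Remark.** The vectors $w^{\sigma,j}$ also depend continuously on the $u_i$. By Lemma 2, a non-simplicial type cone stays non-simplicial under small perturbations of the $u_i$. Hence every simple polytope other than a product of simplices has a *lattice* realization with a non-simplicial type cone.

## 4. Proof of Theorem B

We first study one factor. Let $F$ be a $k$-polytope with $\dim\mathrm{TC}(F)=2$, and use the notation of Section 2 for $F$.

For each vertex $s$, the space $V_s$ is two-dimensional. It contains $h^0-Us$, whose entries outside $I(s)$ are positive. So $E_s$ is a two-dimensional face of the pointed cone $E$, with this vector in its relative interior.

Call $\varphi\in V^*$ *separating* if, for every $s$, it takes strictly opposite signs on the two extreme rays of $E_s$. Any functional $\varphi_0$ whose kernel is the hyperplane $U\mathbb R^k+\mathbb Rh^0$ is separating, because this hyperplane meets $V_s$ in the line through $h^0-Us$. Name generators $g_s^+,g_s^-$ of $E_s$ so that $\varphi_0(g_s^+)>0>\varphi_0(g_s^-)$.

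**Lemma 7.** *Let $\varphi$ be separating.*

1. *The sign of $\varphi(g_s^+)$ does not depend on $s$.*
2. *The cone $E\cap\ker\varphi$ is generated by the rays $E_s\cap\ker\varphi$.*

*Proof.* The inequalities of $E$ that are tight on $E_s$ are $h_i\ge0$ for $i\in I(s)$. The isomorphism $V/V_s\to\mathbb R^k$, $h\mapsto-x_s(h)$, turns them into the inequalities of the tangent cone of $F$ at $s$. Hence the three-dimensional faces of $E$ containing $E_s$ are exactly
$$E_{st}=\{h\in E:h_i=0\text{ for }i\in I(s)\cap I(t)\},\qquad st\text{ an edge of }F.$$
The face $E_{st}$ is a cone over a polygon, in which $E_s$ and $E_t$ give two distinct sides.

Removing the relative interiors of these two sides splits the boundary of the polygon into two closed arcs, one of which may be a point. Each arc contains one end of each side. The kernel of a separating functional crosses the boundary exactly in these two sides, so the functional has constant sign on each arc. Applied to $\varphi_0$, this shows that $g_s^+$ and $g_t^+$ lie on the same arc. Applied to $\varphi$, it gives part 1, since the graph of $F$ is connected.

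Put $N=E\cap\ker\varphi$ and $R_s=E_s\cap\ker\varphi$. Then $R_s$ is an extreme ray of $N$ that meets the relative interior of $E_s$. The faces of $N$ containing $R_s$ are the sections of the faces of $E$ containing $E_s$. Each section lowers the dimension by exactly one, since $\varphi$ takes both signs on $E_s$. So the two-dimensional faces of $N$ containing $R_s$ are the cones $E_{st}\cap\ker\varphi=R_s+R_t$.

Thus the set of rays $R_s$ is closed under adjacency in $N$. The graph of a cross-section of $N$ is connected, so these are all the extreme rays of $N$. ∎

*Proof of Theorem B.* Put $d_j=\dim P_j$. The facets of $P$ split into classes $I_1,\dots,I_n$, one for each factor. For a vertex $s$ of $P_j$, let $I_j(s)\subseteq I_j$ correspond to the facets of $P_j$ containing $s$.

The facets in $I_j(s)$ are exactly those containing the face $\{s\}\times\prod_{i\ne j}P_i$, which has codimension $d_j$. So their normals span a space $N_{j,s}$ of dimension $d_j$. At a vertex $v=(s_1,\dots,s_n)$ these spaces span $\mathbb R^d$, and therefore
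$$\mathbb R^d=N_{1,s_1}\oplus\dots\oplus N_{n,s_n}.\tag{3}$$
A linear system is solvable exactly when its right-hand side satisfies all linear dependencies of its rows. By (3), $V(P)=V_1\oplus\dots\oplus V_n$, where $V_j\subseteq\mathbb R^{I_j}$ is defined by the dependencies within the sets $\{u_i:i\in I_j(s)\}$.

Let $F$ be a $j$-fiber. Its facets are cut out by $I_j$, and its direction space is the annihilator of $\bigoplus_{i\ne j}N_{i,s_i}$. By (3), restriction to this direction space is injective on every $N_{j,s}$. The dependencies are thus unchanged, and $V(F)=V_j$. It follows that $\rho_j=\dim V_j-d_j$ is independent of the fiber, and that $r:=\dim\mathrm{TC}(P)=\sum\rho_j$. Moreover $E_v=\prod_jE_{j,s_j}$, where $E_{j,s}$ denotes the cone $E_s$ of a $j$-fiber.

Now assume that all $\rho_j\le2$. A *selection* consists of the following data:

* for each $j$ with $\rho_j=1$, a fixed generator of one of the rays $E_{j,s}$;
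* for each $j$ with $\rho_j=2$, a pair $(g_s^+,g_t^-)$ in $V_j$, where $s,t$ are arbitrary vertices of $P_j$.

Fix $\omega\in\operatorname{int}\mathrm{TC}(P)$. Call a selection *good* if its image under $\pi$ is a basis in which $\omega$ has positive coordinates. By (1), a selection is good if $s=t$ in all of its pairs. We show that every selection is good, by removing the restriction $s=t$ in one factor at a time.

Let $\rho_j=2$. Fix the data in the other factors, and let $X$ consist of their $r-2$ images. By the induction hypothesis, adding $(g_s^+,g_s^-)$ gives a good selection for every $s$. Thus
$$\omega=\pi(\nu_s)+(\text{a strictly positive combination of }X),\tag{4}$$
where $\nu_s$ is a strictly positive combination of $g_s^+$ and $g_s^-$. The set $X\cup\{\omega\}$ spans a hyperplane $\ker\psi$. The functional $\varphi=\psi\circ\pi|_{V_j}$ vanishes at $\nu_s$ but not on all of $E_{j,s}$, so it is separating.

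Let $s,t$ be arbitrary. By Lemma 7(1), there are $\alpha,\beta>0$ such that $\nu=\alpha g_s^++\beta g_t^-$ lies in $\ker\varphi$. By Lemma 7(2), after rescaling, $\nu$ is a convex combination of the vectors $\nu_{s'}$. So (4) also holds with $\nu$ in place of $\nu_s$. The span of $X$, $\pi(g_s^+)$ and $\pi(g_t^-)$ therefore contains $\ker\psi$. It also contains $\pi(g_s^+)\notin\ker\psi$, so these $r$ vectors form a basis. The new selection is good, which completes the induction.

Since $\omega$ was arbitrary, $\mathrm{TC}(P)$ lies in the cone generated by the image of every selection. By (1), it equals the intersection of these cones. Now apply Lemma 1, with one set for each factor with $\rho_j=1$, and the two sets $\{\pi(g_s^+)\}_s$ and $\{\pi(g_s^-)\}_s$ for each factor with $\rho_j=2$. ∎

## 5. Proof of Theorem C, parts 1 and 2

Label the vertices of $P$ by tuples $v=(v_1,\dots,v_n)$, adjacent when they differ in exactly one entry. The index of that entry is the *color* of the edge. The induced 4-cycles are the cycles of length four that alternate between two colors. We call them *squares*.

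**The upper bound.** No three vertices of $P$ are collinear, so every $\lambda\in W(P)$ is constant on each triangle. Let $\lambda_i(v)$ be its common value on the edges of color $i$ at $v$, and put
$$\operatorname{ev}_v(\lambda)=(\lambda_1(v),\dots,\lambda_n(v)).$$
On a square, the weights of two adjacent edges determine the other two, because the other two edges are not parallel (compare [4]). Hence $\operatorname{ev}_v(\lambda)$ determines $\operatorname{ev}_{v'}(\lambda)$ for every neighbor $v'$ of $v$. So $\operatorname{ev}_v$ is injective, and $\dim W(P)\le n$.

The edge vectors of a nonplanar square have only one linear dependency up to scaling, so $\lambda$ is constant on such a square. Then $\operatorname{ev}_v$ is not surjective at its vertices, and $\dim W(P)<n$.

From now on assume that all squares are planar. We show that $\operatorname{ev}_v$ is surjective, by an argument in the spirit of multidimensional consistency in discrete differential geometry [1].

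**Squares.** Vertices and edges of $P$ remain vertices and edges of the convex hull of any vertex subset containing them. So every square bounds a convex quadrilateral. Let $e,f,e',f'$ be its cyclically oriented edge vectors. Subtract $\lambda_f(e+f+e'+f')=0$ from the cycle equation, and take the determinant with $f'$ in the plane of the square. This gives
$$\lambda_{e'}-\lambda_f=a\,(\lambda_e-\lambda_f),\qquad a=\frac{\det(f',e)}{\det(e',f')}>0.\tag{5}$$

**Small boxes.** A *small box* is a triangle, a square, a prism (a triangle times an edge of another color), or a cube (a square times an edge of a third color). We claim that for a small box $H$ with color set $J$, and any vertex $v$ of $H$,
$$\operatorname{ev}_v:W(H)\to\mathbb R^J\text{ is bijective.}\tag{6}$$
Injectivity follows as above. The dimensions agree for triangles and squares.

Let $H$ be a prism or a cube. It has $k=5$ or $k=6$ face cycles, which generate its cycle space. Each imposes one vector equation with values in a plane. The vertices of $H$ are not coplanar, since their convex hull has a vertex with three edges. So these planes together span at least three dimensions. With coherent orientations, the $k$ vector equations sum to zero. The system thus has rank at most $2k-3$. This gives $\dim W(H)\ge9-7=2$ for the prism and $\dim W(H)\ge12-9=3$ for the cube, proving (6).

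**Transport.** Let $vv'$ be an edge of color $l$. For each $i\ne l$, choose a square of colors $i,l$ containing this edge. By (5), there is $a_i>0$ such that
$$\lambda_i(v')-\lambda_l(v)=a_i(\lambda_i(v)-\lambda_l(v))$$
on that square. Two choices of square lie in a common prism, so by (6) they give the same $a_i$. Define $\tau_{vv'}:\mathbb R^n\to\mathbb R^n$, $t\mapsto t'$, by
$$t'_l=t_l,\qquad t'_i=t_l+a_i(t_i-t_l)\quad(i\ne l).\tag{7}$$
Then $\tau_{v'v}=\tau_{vv'}^{-1}$.

Let $\gamma$ be a triangle or a square, and let $i$ be a color. Choose a small box $H\supseteq\gamma$ whose color set $J$ consists of $i$ and the colors of $\gamma$. Along $\gamma$, the coordinates in $J$ transform among themselves, exactly as the evaluations of an element of $W(H)$ do. By (6), the composite of the maps $\tau$ around $\gamma$ fixes the $i$-th coordinate. As $i$ was arbitrary, the composite is the identity.

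The triangles and squares are the 2-faces of the product of simplices, whose 2-skeleton is simply connected. So transport is independent of the path. Any vector at one vertex therefore extends to vectors $t(v)$ with $t(v')=\tau_{vv'}t(v)$ on all edges.

Give an edge $vv'$ of color $l$ the weight $t_l(v)=t_l(v')$. By (6), these weights satisfy the equation of every triangle and square, and hence of every cycle. So $\operatorname{ev}_v:W(P)\to\mathbb R^n$ is bijective. This proves part 1.

**Simpliciality.** Put $g_{v,i}=\operatorname{ev}_v^{-1}(\mathbf e_i)$. Then
$$\mathrm{TC}(P)=\bigcap_v\operatorname{cone}(g_{v,1},\dots,g_{v,n}).$$
If $vv'$ has color $l\ne i$, then (7) sends $\mathbf e_i$ to $a_i\mathbf e_i$, so $g_{v,i}=a_i\,g_{v',i}$. Hence the ray of $g_{v,i}$ depends only on $i$ and the entry $v_i$. Let $A_i$ contain one generator of this ray for each value of $v_i$. The cones above are exactly those of Lemma 1 for $A_1,\dots,A_n$. This proves part 2. ∎

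## 6. Proof of Theorem C, part 3

We project a cube so that its graph survives while certain squares lie in no proper face of the image, and then we bend those squares. Projections of deformed cubes that preserve a skeleton come from [5] and [8].

**The cube.** Use coordinates $b=(z_1,z_2,z_3,x,y)$ on $\mathbb R^5$. Let $\Gamma$ be the cone generated by the sixteen vectors
$$(0,\pm1,\pm7,4,\pm1)\ \ (\text{type I}),\qquad(\pm7,\pm1,0,\pm1,4)\ \ (\text{type II}).$$
It is full-dimensional, and it is pointed because $x+y>0$ on all generators. Write $\Gamma=\{f_1\ge0,\dots,f_k\ge0\}$, where the $f_j$ are nonzero linear forms and each form is listed twice.

Put $n=5+k$. Define $C\subset\mathbb R^5\times\mathbb R^k$ by
$$|z_1|\le t-2x-y,\qquad|z_2|\le t-x-y,\qquad|z_3|\le t-x-2y,$$
$$0\le x\le p,\qquad0\le y\le q,\qquad|w_j|\le M_j+f_j(b)\quad(1\le j\le k).$$
Here $p=q=1$, $t=4$, and the $M_j$ are large. Taking the variables in the order $x,y,z,w$, each ranges over an interval of positive length whose ends are affine functions of the earlier variables. So $C$ is a combinatorial $n$-cube. We name its colors, and its pairs of opposite facets, after the variables.

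Call a 2-face *bad* if it has colors $z_1,z_2$ and lies in $x=0$, or has colors $z_2,z_3$ and lies in $y=0$. Exchanging $z_1\leftrightarrow z_3$ and $x\leftrightarrow y$ swaps the two cases and the two types of generators. Let $\Pi(b,w)=w$.

**Step 1. Each edge $e$ of $C$ projects to an edge of $\Pi(C)$ whose preimage in $C$ is $e$.**

Suppose that a direction $(\delta,0)\ne0$ decreases the slack of no facet containing $e$. The edge $e$ lies in one facet of every color except its own. Since each $f_j$ is listed twice, $\delta\in\Gamma$.

Write $\delta$ as a nonnegative combination of the generators, with total weights $\alpha$ on type I and $\beta$ on type II. Both slacks of color $z_2$ change at rate at most $-2(\alpha+\beta)<0$. If $\alpha\ge\beta$, both slacks of color $z_1$ change at rate at most $-7\alpha+5\beta<0$. If $\beta\ge\alpha$, both slacks of color $z_3$ decrease in the same way. In either case two colors have both slacks decreasing, which is a contradiction.

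Hence $e$ is not parallel to $\ker\Pi$, and the $\mathbb R^5$-components of the normals of the facets containing $e$ positively span $\mathbb R^5$. So some strictly positive combination of these normals depends only on $w$. It is maximized on $C$ exactly along $e$, which proves the claim. In particular, the vertices of $C$ project to distinct vertices.

**Step 2. No nonzero linear functional of $w$ attains its maximum over $C$ on all of a bad square.**

Suppose that $\xi(w)$ is maximized on a bad square, say one of colors $z_1,z_2$. Then $-\xi$ is a nonnegative combination of the linear parts of the slacks vanishing on that square. These are $x$, one slack of color $y$, one of color $z_3$, and one of each color $w_j$.

A type I generator $\delta$ with suitable signs strictly increases the first three slacks. For color $z_3$ the rate is at least $-4-2+7=1$. It also satisfies $f_j(\delta)\ge0$ for all $j$. Since $\xi$ vanishes on $(\delta,0)$, the first three coefficients are zero. The remaining coefficients $c_j\ge0$ then satisfy $\sum c_jf_j=0$. As $\Gamma$ has interior points, all $c_j$ vanish, and $\xi=0$.

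**Step 3. Bending the bad squares.**

For signs $\eta,\eta'$ and small $\varepsilon>0$, let $C_\varepsilon^{\eta,\eta'}$ be the combinatorial cube obtained by replacing $x\ge0$ and $y\ge0$ with
$$x\ge\varepsilon\eta(z_1-z_2),\qquad y\ge\varepsilon\eta'(z_3-z_2).$$
For a vertex $v$ of $C$, let $\sigma_i$ be the sign of $z_i$ at $v$, and let $v_\varepsilon$ be the corresponding vertex of $C_\varepsilon^{\sigma_1,\sigma_3}$. Put
$$R_\varepsilon=\operatorname{conv}\{\Pi(v_\varepsilon):v\text{ a vertex of }C\}.$$

The choice of $\eta$ affects the vertex corresponding to $v$ only if $v$ lies in $x=0$ and $\sigma_1\ne\sigma_2$. Indeed, if $\sigma_1=\sigma_2$, then $z_1-z_2=-\sigma_1x$, and the tilted equation says $x=0$ for either $\eta$. A face containing affected vertices with both values of $\sigma_1$ contains a bad square. The same reasoning applies to $\eta'$. We conclude:

> $(*)$ If a face $\Phi$ of $C$ contains no bad square, then the points $v_\varepsilon$, $v\in\Phi$, are the vertices of the corresponding face of a single cube $C_\varepsilon^{\eta,\eta'}$.

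We claim that $R_\varepsilon$ has the graph of the $n$-cube for small $\varepsilon$. The vertices and edges found in Step 1 persist. For an edge, this is because the line through its ends misses the convex hull of the remaining points, which is an open condition.

Suppose that nonadjacent vertices $v,v'$ of $C$ give an edge of $R_\varepsilon$ along a sequence $\varepsilon\to0$. A limit of unit normals to these edges is a nonzero functional of $w$, maximized on a face $\Phi$ of $C$ that contains $v$ and $v'$. By Step 2 and $(*)$, the points $v_\varepsilon$ and $v'_\varepsilon$ are nonadjacent vertices of the convex hull of the perturbed vertices of $\Phi$. So their midpoint is a convex combination giving positive weight to some other perturbed vertex. After projection, this contradicts their spanning an edge of $R_\varepsilon$. The claim follows.

**Step 4. The type cone of $R_\varepsilon$.**

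Consider a perturbed bad square of colors $z_1,z_2$. The map $b\mapsto(z_1-z_2,x)$ sends its two vertices with $\sigma_1=\sigma_2$ to the origin. It sends the other two to different open rays of the graph $x=\varepsilon|z_1-z_2|$. An affine map on a plane cannot both identify two points and have a two-dimensional image. So the $b$-components of the four vertices are not coplanar.

On this square $w_j=\pm(M_j+f_j(b))$ with fixed signs. This is an injective affine function of $b$, because $\Gamma$ is pointed. Hence the square is nonplanar in $R_\varepsilon$. The same holds for the bad squares of colors $z_2,z_3$.

At a vertex coming from $x=y=0$, every $\lambda\in W(R_\varepsilon)$ therefore has equal values on the colors $z_1,z_2,z_3$. Since evaluation at a vertex is injective,
$$\dim W(R_\varepsilon)\le n-2.\tag{8}$$

Now vary the parameters $\theta=(t,p,q,M_1,\dots,M_k)\in\mathbb R^{n-2}$, and let $\theta_0$ be their original value. The equations defining $v_\varepsilon$ have a solution $v_\varepsilon(\theta)$ that is linear in $\theta$. The argument for $(*)$ shows, for every $\theta$, that the two ends of an edge satisfy $n-1$ common independent equations with fixed normals. Thus for each edge $e=vv'$,
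$$v_\varepsilon(\theta)-v'_\varepsilon(\theta)=\lambda_e^\varepsilon(\theta)\,(v_\varepsilon-v'_\varepsilon).$$
Here $\lambda_e^\varepsilon$ is a linear form that depends continuously on $\varepsilon\ge0$, and $\lambda_e^\varepsilon(\theta_0)=1$. The vector $\lambda^\varepsilon(\theta)$ lies in $W(R_\varepsilon)$.

At $\varepsilon=0$, the inequalities $\lambda_e^0(\theta)\ge0$ for the first five colors reduce to
$$p\ge0,\qquad q\ge0,\qquad t\ge2p+q,\qquad t\ge p+2q.\tag{9}$$
Those of color $w_j$ say that $M_j+f_j(b)\ge0$ at all vertices $b$ of the five-dimensional cube with parameters $(t,p,q)$. Under (9), this possibly degenerate cube is a weak summand of the original one. So $f_j$ attains its minimum at a vertex with a fixed label, and these inequalities reduce to $M_j\ge\ell_j(t,p,q)$ with $\ell_j$ linear.

The cone $\{\theta:\lambda^0(\theta)\ge0\}$ is therefore linearly isomorphic to the product of $\mathbb R^k_{\ge0}$ with the cone (9), which is a cone over a quadrilateral. It is pointed and has $k+4=n-1$ facets. Equivalently, the forms $\lambda_e^0$ span $(\mathbb R^{n-2})^*$, and their convex hull has $n-1$ vertices.

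For small $\varepsilon>0$ the forms $\lambda_e^\varepsilon$ still span. By (8), $\theta\mapsto\lambda^\varepsilon(\theta)$ is then an isomorphism onto $W(R_\varepsilon)$. By Lemma 2, the convex hull of these forms has at least $n-1$ vertices. So $\mathrm{TC}(R_\varepsilon)$ has dimension $n-2$ and at least $n-1$ facets, and is not simplicial. ∎
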